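\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Sharpness of Osgood's criterion]{Osgood's criterion is sharp for constrained Newtonian interaction with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wasserstein gradient flows of $\omega$-convex energies are well-posed under an Osgood condition on $\omega$. We show that this condition is necessary for height constrained Newtonian interaction with drift, in every dimension $d\ge2$. For any non-Osgood modulus, we construct a drift with that modulus, smooth away from one point, and a stationary state from which a second bounded solution departs instantly. For log-Lipschitz drifts, we show that the known double exponential stability estimate is optimal. Both results persist under porous medium diffusion with exponent $m>3$. For $m<3$, we prove that bounded solutions are unique for every bounded drift with a mild one-sided bound on its divergence.
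\end{abstract}
\maketitle

\section{Introduction}

In models of chemotaxis, crowd motion, and superconducting vortices, a density is driven by its environment, by its own Newtonian field, and by a pressure that resists crowding. This leads to the equation
\begin{equation}\label{pde}
\partial_t\rho=\Delta\rho^m+\nabla\cdot\big(\rho\,\nabla(V+W*\rho)\big)\quad\text{in }\Rd,\ d\ge2,
\end{equation}
where $W=\sigma\N$ and $\N$ is the fundamental solution of $\Delta$. The interaction is attractive if $\sigma=1$ and repulsive if $\sigma=-1$. When $m=+\infty$, diffusion is replaced by the height constraint $\rho\le1$ \cite{MRS,CKY}.

Equation \eqref{pde} is the Wasserstein gradient flow of an energy that is not semiconvex. Its uniqueness theory descends from the arguments of Yudovich \cite{Yu} and Loeper \cite{Lo}; see \cite{AS,CLM,LM}. Craig \cite{Cr} placed these arguments in the general framework of \emph{$\omega$-convex} energies. For bounded densities, her theory applies when $\nabla V$ has a modulus of continuity $\theta$ satisfying \emph{Osgood's criterion}
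\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\theta(r)}=+\infty .
\end{equation}
When $\nabla V$ is log-Lipschitz, nearby solutions satisfy
\begin{equation}\label{dexp}
W_2(\rho_1(t),\rho_2(t))\le W_2(\rho_1(0),\rho_2(0))^{e^{-Ct}} .
\end{equation}

The first question raised in \cite{Cr} is whether its assumptions are sharp, and the Osgood condition is expected there to be necessary. If point masses are allowed, Peano's example shows that it is. For bounded densities, which motivated the theory, there is reason to doubt it. Without interaction, bounded solutions are unique for Sobolev drifts with bounded divergence, whatever their modulus of continuity. This is the theory of DiPerna and Lions \cite{DL}; see \cite{Ig} for an analogue with diffusion or a height constraint. Without drift, bounded solutions are unique by \eqref{dexp}. One might therefore expect uniqueness for \eqref{pde} whenever $V\in W^{2,p}$ for large $p$.

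We show that the answer depends on the diffusion exponent. For either sign of the interaction, we prove the following.
\begin{enumerate}[(i)]
\item If $3<m\le+\infty$, Osgood's criterion is necessary. For every $\theta$ violating \eqref{osgood}, uniqueness fails for some $V$ whose gradient has modulus $C\theta$. This potential is independent of time, smooth away from the origin, and in $W^{2,p}$ for all $p<\infty$ (Theorem \ref{nonunique}).
\item In the same range, the exponent in \eqref{dexp} really decays exponentially (Theorem \ref{rate}).
\item If $1\le m<3$, no modulus is needed. Bounded solutions are unique if $\nabla V$ is bounded and $\Delta V$ is bounded above by a function in $L^p+L^\infty$, $p>d/2$ (Theorem \ref{unique}).
\end{enumerate}

Our counterexample is a chain of amplifiers. In each, a cloud of grains of radius $a$ and density $A$ rests near a Cantor set of dimension close to $d$. A force of size about $a$ pushes every grain into a network of channels, which drains the cloud at an exponential rate. The displaced cloud then exerts a force of size about $A$ on the next one, so the signal grows if $A\gg a$. Diffusion spreads a grain over a distance $A^{(m-1)/2}$, which is harmless if this is much less than $a$. These two requirements are compatible exactly when $m>3$.

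Chains in which each unstable block triggers the next were recently used to prove nonuniqueness for the planar Euler equations with unbounded vorticity, by Coiculescu \cite{Co} and by Hou, Qin, Song, and Zhang \cite{HQSZ}, and we borrow this architecture. Our channels are an autonomous, gradient relative of Kumar's flows on Cantor sets \cite{Ku}. Colombo and Kumar \cite{CK} proved that \eqref{osgood} is sharp for the linear continuity equation with divergence free drift. In our example the linear equation has unique bounded solutions (Remark \ref{linear}), so uniqueness is destroyed by the interaction. Concerning (iii), uniqueness of H\"older continuous solutions to degenerate chemotaxis systems was proved in \cite{KL,BKK,Ha}, and the restriction $m\le3$ appears in \cite{Ha}. In those works, the drift is regularized by the other equations of the system.

The paper is organized as follows. In section \ref{sec2}, we state our results. In section \ref{sec3}, we construct the potential, and in section \ref{sec4}, we follow the signal along the chain to prove (i) and (ii). Section \ref{sec5} proves (iii) and can be read independently. The appendix contains a finite propagation estimate.

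Several questions remain. We do not treat the exponent $m=3$. Our counterexamples require a drift, so they say nothing about the case $V=0$ with unbounded initial data. It would also be interesting to know which solution the JKO scheme selects.

\section{Bounded solutions and $\omega$-convexity}\label{sec2}

\subsection{Solutions and gradient flows}

We work with densities of arbitrary finite mass.

\begin{definition}[bounded solution]
A \emph{bounded solution} on $[0,T]$ is a narrowly continuous curve $0\le\rho\in L^\infty(0,T;L^1\cap L^\infty)$ that solves \eqref{pde} in distributions and has $\nabla\rho^m\in L^2((0,T)\times\Rd)$. If $m=+\infty$, we omit the term $\Delta\rho^m$ and require $\rho\le1/2$.
\end{definition}

Thus, for $m=+\infty$, we only consider solutions for which the constraint is inactive. This makes our counterexamples stronger, since they also apply to the unconstrained equation.

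Let $\theta_0(r)=r\log(e+1/r)$. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\theta\ge\theta_0$ with $\theta(0)=0$. The lower bound is no restriction when \eqref{osgood} fails, since then $\theta/\theta_0\to\infty$ at zero by the monotonicity of $\theta(r)/r$.

\begin{remark}[gradient flows]
Suppose $\nabla V$ is bounded and has modulus $C\theta$. On densities $\rho\le1$, the energy
\[
E(\rho)=\frac1{m-1}\int\rho^m+\int V\rho+\frac12\int\rho\,W*\rho
\]
(without the first term if $m=+\infty$) is $\omega$-convex for $\omega(s)=\sqrt s\,\theta(\sqrt s)$. This follows from the tangent line inequalities in \cite[Propositions 4.6 and 4.7]{Cr}, whose proofs do not use Osgood's criterion. Note that \eqref{osgood} is equivalent to $\int_0^1ds/\omega(s)=+\infty$. By the same inequalities and \cite[Theorems 8.4.7 and 10.4.6]{AGS}, the solutions constructed below satisfy
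\[
\frac12\frac d{dt}W_2^2(\rho(t),\bar\rho)\le E(\bar\rho)-E(\rho(t))+C\omega\big(W_2^2(\rho(t),\bar\rho)\big)
\]
for all $\bar\rho\le1$ with the same mass and finite second moment. This is the definition of gradient flow in \cite{Cr}. The mass can be normalized by passing to $A\rho(At,x/\lambda)$ and $A\lambda^2V(x/\lambda)$, where $A^{m-2}=\lambda^2$, or $A=1$ if $m=+\infty$.
\end{remark}

\subsection{Main results}
Throughout, $d\ge2$ and $\sigma=\pm1$.

\begin{theorem}[necessity of Osgood's criterion]\label{nonunique}
Let $3<m\le+\infty$, and let $\theta$ be a modulus with $\int_0^1dr/\theta(r)<\infty$. There exist $V\in C^1_c(\Rd)\cap C^\infty(\Rd\setminus\{0\})$ and a H\"older continuous, compactly supported density $\rho_*$ such that
\begin{enumerate}[(i)]
\item $|\nabla V(x)-\nabla V(y)|\le C\theta(|x-y|)$ and $|D^2V(x)|\le C(1+\log^2|x|)$;
\item $\rho_*$ is a stationary bounded solution of \eqref{pde};
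\item there is a compactly supported bounded solution $\rho\le1/2$ on $[0,1]$ with $\rho(0)=\rho_*$ and $\rho(t)\ne\rho_*$ for all $t>0$.
\end{enumerate}
\end{theorem}

Delaying the departure gives a continuum of solutions with the same initial data.

\begin{remark}\label{linear}
For this $V$, the equation $\partial_tf=\nabla\cdot(f\nabla V)$ has at most one solution in $L^\infty(0,T;L^1\cap L^\infty)$ with given data. Indeed, $|f|$ solves the same equation away from the origin, where $V$ is smooth, and cutting off a ball of radius $r$ produces an error $O(r^{d-1})$.
\end{remark}

\begin{theorem}[optimal rate of expansion]\label{rate}
Let $3<m\le+\infty$. There exist $c,C>0$ with the following property. For every $T\ge1$, there are $V\in C^1_c(\Rd)$ with $|\nabla V(x)-\nabla V(y)|\le C\theta_0(|x-y|)$, a stationary solution $\rho_*$, and bounded solutions $\rho^N\le1/2$ on $[0,T]$ such that $0<W_2(\rho^N(0),\rho_*)\to0$ and
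\[
W_2(\rho^N(T),\rho_*)\ge W_2(\rho^N(0),\rho_*)^{Ce^{-cT}} .
\]
\end{theorem}

\begin{theorem}[uniqueness without a modulus]\label{unique}
Let $1\le m<3$. Suppose $\nabla V\in L^\infty$ and $\Delta V\le\Theta$ in distributions, where $0\le\Theta\in L^p+L^\infty$ for some $p>d/2$. Then \eqref{pde} has at most one bounded solution with a given initial density whose moments are all finite.
\end{theorem}

The potentials of Theorem \ref{nonunique} satisfy these assumptions, so the exponent $3$ cannot be improved in either theorem.

\section{Construction of the potential}\label{sec3}

In this section and the next, $3<m\le+\infty$. Fix $0<\e\le1/(100d)$ with
\begin{equation}\label{eps}
(m-1)(1-6\e)>2(1+2\e),
\end{equation}
and fix $k\in10\mathbb N$ with $k^\e\ge10^d$. We write $x=(x_1,x')$.

\subsection{A self-similar amplifier}

For small $h>0$, consider the box $Q$ and its \emph{window} $\Gamma$,
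\[
Q=(0,1)\times(-h,0)\times(-1,1)^{d-2},\qquad
\Gamma=\{1\}\times\big[-\tfrac{3h}k,-\tfrac hk\big]\times\big[-\tfrac12,\tfrac12\big]^{d-2}.
\]
The \emph{children} of $Q$ are the $(k/10)^d$ boxes $z+Q/k$, with windows $z+\Gamma/k$, where
\[
z=\Big(\frac1{10}+\frac{2i_1}k,\ -\frac h2-\frac{2hi_2}k-\frac{4hi_1}{k^2},\ \frac{3i_3}k,\dots,\frac{3i_d}k\Big),\qquad 0\le i_1,\dots,i_d<\frac k{10}.
\]
Their closures are disjoint and lie in the interior of
\[
Q'=\big[\tfrac1{20},\tfrac{19}{20}\big]\times\big[-\tfrac{9h}{10},-\tfrac h{2k}\big]\times\big[-\tfrac9{10},\tfrac9{10}\big]^{d-2}.
\]
Let $\chi\in C_c^\infty(Q)$ equal one on $Q'$. We begin with a flow that collects the output of all the children with almost no compression.

\begin{lemma}[one generation]\label{generator}
There exist $h,\delta_0\in(0,1/2)$ and $\varphi\in C_c^\infty(Q)$ such that $\Phi=kx_1+\varphi$ satisfies $\nabla\Phi=e_1$ near the children and has the following property. Every curve that starts in the window of a child and satisfies $|\dot X-\nabla\Phi(X)|\le\delta_0$ reaches $\Gamma$ after a time in $[1/4,1]$. Until then, it stays in $Q$, outside the children, and in the set $\{\Delta\Phi\ge-\e\}$.
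\end{lemma}

\begin{proof}
Let $s(x_1)$ be smooth and nondecreasing, with $s=1$ for $x_1\le7/10$ and $s=k$ for $x_1\ge9/10$. Let $S$ be the primitive of $s$ that equals $kx_1$ for large $x_1$. With $y=x_2+2h/k$, set
\[
\varphi=\chi\,\big(S(x_1)-\tfrac12s'(x_1)y^2-kx_1\big).
\]
Then $\varphi=0$ for $x_1\ge9/10$. In $Q'$ we have $\Delta\Phi=-\frac12s'''y^2$, and the flow of $\nabla\Phi$ is
\[
\dot x_1=s-\tfrac12s''y^2,\qquad \dot y=-s'y,\qquad \dot x_3=\dots=\dot x_d=0 .
\]

Consider an exact trajectory starting in $z+\Gamma/k$. It starts with $x_1\in[1/10,3/10]$ and moves with velocity $e_1$ until $x_1=7/10$, at a height $x_2\ge z_2-3h/k^2$. Among the children with the same $i_2,\dots,i_d$, those with smaller $i_1$ lie behind it, and those with larger $i_1$ lie below $z_2-4h/k^2$. The remaining children are separated from it in one of the coordinates $x_2,\dots,x_d$. Thus it keeps a positive distance from all other children.

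Initially $y\in[-4h/5,-2h/5]$, and $s(x_1)y$ is constant along the trajectory up to a factor $1+O(h^2)$. Hence, for small $h$, the trajectory stays in the interior of $Q'$ until $x_1=9/10$. It reaches the relative interior of $\Gamma$ after a time in $(1/4,1)$, and $\Delta\Phi>-\e$ along it. By compactness of the windows and Gronwall's inequality, these properties persist under errors of size $\delta_0$, for small $\delta_0$.
\end{proof}

We now iterate. The box $Q$ has generation zero, and a box $z+k^{-j}Q$ of generation $j$ has children and a window by scaling. Its \emph{local coordinate} is $\xi=k^j(x-z)$. Fix $J\ge1$, and call the boxes of generation $J$ \emph{terminal}.

In terminal boxes we use a different potential, which has a flat region. Let
\[
\delta_1=\frac h{20k},\qquad \xi_*=\Big(\frac12,-\frac{2h}k,0,\dots,0\Big),\qquad Z=\Big\{|\xi-\xi_*|<5\delta_1,\ \xi_1<\frac12+\delta_1\Big\}.
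\]
Let $s_0$ be smooth and nondecreasing, vanish exactly on $(-\infty,\frac12+\delta_1]$, and equal $k$ on $[\frac12+2\delta_1,\infty)$. Let $S_0$ be its primitive that equals $kx_1$ for large $x_1$. Set $\varphi_J=\chi\,(S_0(x_1)-kx_1)$, and $\varphi_j=\varphi$ for $j<J$.

Finally, we slow down the mass that leaves $Q$. Let $b=3+k/\e$. For $0<\nu\le1$, let $s_\nu$ be a mollification at scale $\nu$ of
\[
\max\{\nu,\min\{k,\e(b-x_1)\}\},
\]
and let $S_\nu=\int_0^{x_1}s_\nu$. Choose $\chi_0\in C_c^\infty(B(0,3b))$ equal to one on $B(0,2b)$, and define
\[
\Psi_{J,\nu}(x)=\chi_0(x)S_\nu(x_1)+\sum_{j=0}^J\ \sum_{z+k^{-j}Q}k^{-2j}\varphi_j\big(k^j(x-z)\big),
\]
where the inner sum is over the boxes of generation $j$. Let $\Pi=[b,b+2]\times[-1,1]^{d-1}$.

\begin{lemma}[amplifier]\label{amplifier}
The function $\Psi=\Psi_{J,\nu}$ is bounded in $C^2$, uniformly in $J$ and $\nu$. Moreover:
\begin{enumerate}[(i)]
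\item In a terminal box, on the set $\{\xi_1\ge1/4,\ |\xi'-\xi_*'|\le10\delta_1\}$, the flow of $\nabla\Psi$ is $\dot\xi=s_0(\xi_1)e_1$, and $\Delta\Psi\ge0$. In particular, $\nabla\Psi=0$ on $Z$.
\item A curve that starts in a window of generation $j+1$ and satisfies $|\dot X-\nabla\Psi(X)|\le\delta_0k^{-j}$ first leaves the parent box through its window, after a time in $[1/4,1]$.
\item Suppose $|\dot X-\nabla\Psi(X)|\le\nu/10$ on a time interval of length at most $1/\nu$. If $X$ starts in $\Gamma$, it stays in $B(0,3b/2)$ and lies in $\Pi$ from time $C\log(2/\nu)$ on. If it starts in $[b,b+\frac12]\times[-\frac12,\frac12]^{d-1}$, it stays in $\Pi$.
\end{enumerate}
Along the curves in (ii) and (iii) we have $\Delta\Psi\ge-\e$, and $\Delta\Psi=0$ on $\Pi$.
\end{lemma}

\begin{proof}
On $Q$, the first term of $\Psi$ is $kx_1$, and $\nabla\varphi=(1-k)e_1$ near the children. By induction, on a box of generation $j$, the terms preceding generation $j$ sum to an affine function with gradient $k^{1-j}e_1$. So, outside the children of this box, the flow is $\dot\xi=ke_1+\nabla\varphi_j(\xi)$, and $D^2\Psi=D^2\varphi_j(\xi)$. This gives the $C^2$ bound and (i), and Lemma \ref{generator} gives (ii).

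In (iii), the transverse displacement is at most $1/10$. While $x_1\le b$, we have $\dot X_1\ge c(\nu+b-X_1)$, and afterward $0<\dot X_1\le11\nu/10$. Finally, $\Delta\Psi=s_\nu'$, which is at least $-\e$ and vanishes for $x_1\ge b$.
\end{proof}

\subsection{A chain of amplifiers}

Fix a modulus $\theta$ and $T\ge1$. We will choose a small $\delta>0$, then a smaller $\gamma>0$, both independent of $\theta$ and $T$, and finally a large integer $n_0$. Define
\begin{gather*}
J_n=\lceil(1+\e)^n\rceil,\qquad \ell_n=k^{-J_n},\qquad R_n=\ell_n^\e,\qquad L_n=\gamma R_n,\qquad a_n=\ell_nL_n,\\
M_n=\min\Big\{\frac{\theta(R_n)}{R_n},J_n^2\Big\},\qquad F_n=\frac{\delta M_na_n}{J_n},\qquad \mu_{n+1}=\frac{F_nR_n^{d+1}}{R_{n+1}L_{n+1}} .
\end{gather*}
The $n$th amplifier lies at distance $R_n$ from the origin. It has length scale $L_n$, terminal boxes of size $a_n$, and rate $M_n$. It holds mass $\mu_n$ and is triggered by a force of size $F_n$. The signal travels from large $n$ to small $n$.

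The sequence $M_n\ge1$ is nondecreasing. Since $\ell_{n+1}=\ell_n^{1+\e+o(1)}$ and $M_n=\ell_n^{o(1)}$,
\begin{equation}\label{mass}
\mu_n=\ell_n^{\,1+\frac{(d+1)\e}{1+\e}-2\e+o(1)}\le\ell_n .
\end{equation}
Here and below, inequalities that hold for large $n$ are imposed for all $n\ge n_0$ by increasing $n_0$. In particular, $\sum_{n\ge n_0}\sqrt{\mu_n}R_n^{-d-1}$ is as small as we wish.

Let $\varsigma_n=(-\sigma)^n$ and $\iota_n(x)=R_ne_1+\varsigma_nL_nx$. Define
\[
\Omega_n^+=\iota_n(B(0,3b)),\qquad \Omega_n=\Omega_n^+\cup(-\Omega_n^+),\qquad \Pi_n=\iota_n(\Pi).
\]
We require $30b\gamma\le1$, so the sets $\Omega_n$, $n\ge n_0$, are well separated. Let $U$ be the even function that vanishes outside $\bigcup_{n\ge n_0}\Omega_n$ and satisfies
\[
U\circ\iota_n=M_nL_n^2\,\Psi_{J_n,\,1/(M_nT)}\quad\text{on }B(0,3b).
\]
In the coordinates $\iota_n$ and the time variable $M_nt$, the flow of $\nabla U$ is that of Lemma \ref{amplifier}.

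In each terminal box of $\Omega_n^+$, place a \emph{grain}: a multiple of the standard bump $e^{-1/(1-|x|^2)}$, rescaled to radius $\gamma a_n$ and centered at $\xi_*$. We take the grains identical, with total mass $\mu_n$, and extend evenly to obtain the \emph{cloud} $\rho_{*,n}$. The grains have total volume $c_\gamma10^{-dJ_n}R_n^d\ge c_\gamma\ell_n^{(d+1)\e}$, so \eqref{mass} gives
\begin{equation}\label{height}
\rho_{*,n}\le\ell_n^{1-3\e}.
\end{equation}
Set $\rho_*=\sum_{n\ge n_0}\rho_{*,n}$ and $P_*=\frac m{m-1}\rho_*^{m-1}$, with $P_*=0$ if $m=+\infty$. By \eqref{eps} and \eqref{height},
\begin{equation}\label{pressure}
\|\rho_*\|_{C^{1/2}}\le1,\qquad |D^2P_*|\le1,\qquad |\nabla P_*|\le a_n\ell_n^\e\ \text{ on }\Omega_n .
\end{equation}
Finally, for a smooth cutoff $\zeta_0$ equal to one on the unit ball, define
\[
V=-\zeta_0\,(U+P_*+W*\rho_*).
\]
For densities supported in the unit ball, equation \eqref{pde} becomes
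\begin{equation}\label{pde2}
\partial_t\rho=\Delta\rho^m-\nabla\cdot(\rho u),\qquad u=\nabla U+\nabla P_*-\nabla W*(\rho-\rho_*).
\end{equation}

\begin{lemma}\label{potential}
The pair $V,\rho_*$ satisfies (i) and (ii) of Theorem \ref{nonunique}, with $C$ independent of $T$.
\end{lemma}

\begin{proof}
On $\Omega_n$, we have $|D^2U|\le CM_n$ and $|\nabla U|\le CM_nR_n$. By concavity, $M_n\min\{r,R_n\}\le\theta(r)$. Since the $\Omega_n$ are disjoint, $\nabla U$ has modulus $C\theta$. Also, $M_n\le J_n^2\le C\log^2|x|$ on $\Omega_n$. The other terms of $V$ are smooth away from the origin and have bounded Hessian, by \eqref{pressure} and the Schauder estimates. Stationarity follows from \eqref{pde2}, because $\nabla U=0$ on the grains and $\rho_*\nabla P_*=\nabla\rho_*^m$.
\end{proof}

\section{Nonuniqueness and rate of expansion}\label{sec4}

Both counterexamples follow from the next proposition. For $N\ge n_0$, let $\rho_0^N$ be the even density obtained from $\rho_*$ by translating the grains in $\Omega_n^+$ by $\varsigma_nbL_ne_1$, for all $n>N$. This moves them into $\Pi_n$. Let $\rho_0^\infty=\rho_*$.

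\begin{proposition}[propagation of the signal]\label{chain}
The parameters $\delta,\gamma,n_0$ may be chosen so that, for each $n_0\le N\le\infty$, there is a bounded solution $\rho^N\le1/2$ on $[0,T]$, supported in the unit ball, with initial data $\rho_0^N$ and
\[
\int_{\Pi_n}\rho^N(t)=\mu_n\qquad\text{whenever }\ n_0\le n\le N\ \text{ and }\ C_*\sum_{j=n}^N\frac{J_j}{M_j}\le t\le T .
\]
The constant $C_*$ depends only on $d$ and $m$.
\end{proposition}

In section \ref{forces}, we regularize the problem and estimate the forces on each cloud. In section \ref{motion}, we show that each cloud triggers the next.

\subsection{Force estimates}\label{forces}

Fix integers $N'>N\ge n_0$. Discard the clouds and amplifiers with $n>N'$ from $\rho_*$, $\rho_0^N$, $P_*$, and $U$. Convolve $W$ with a radial mollifier of radius $a_{N'}$. This preserves the bounds $|\nabla W|\le C|x|^{1-d}$ and $|D^2W|\le C|x|^{-d}$. By the mean value property, it does not change the forces between distinct sets $\Omega_n$.

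The potentials in \eqref{pde2} are now smooth with bounded Hessians. Hence there is a unique solution $\rho$, given by the semiconvex theory \cite[Chapter 11]{AGS} if $m<\infty$ and by characteristics otherwise. It is even. Since its drift is smooth in $x$, it is continuous, and its support spreads continuously in time. All of our estimates will be uniform in $N$ and $N'$.

We argue by continuity. Let $[0,\bar t\,]\subseteq[0,T]$ be the maximal interval on which
\begin{equation}\label{boot}
\supp\rho(t)\subseteq\bigcup_n\pm\iota_n\big(\overline{B(0,2b)}\big),\qquad \rho(t)\le\ell_n^{1-6\e}\ \text{ on }\Omega_n .
\end{equation}
Until we show that $\bar t=T$, all statements refer to times $t\le\bar t$. Write $\rho_n=\rho1_{\Omega_n}$ and $f_n=\rho_n-\rho_{*,n}$. By symmetry, it suffices to follow the motion in the sets $\Omega_n^+$.

Suppose that, within $\Omega_i^+$, the density $\rho_{*,i}$ can be transported to $\rho_i(t)$ with displacements at most $\lambda_i$, where $a_i\le\lambda_i\le6bL_i$. This always holds with $\lambda_i=6bL_i$. Then, for $x\in\Omega_n$,
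\begin{align}
|\nabla W*f_n|&\le CJ_n\ell_n^{1-6\e}\lambda_n,\label{self}\\
|\nabla W*f_i|+R_n|D^2W*f_i|&\le C\mu_iR_i\lambda_iR_n^{-d-1}&&\text{if }i>n,\label{inner}\\
|\nabla W*f_i|+R_n|D^2W*f_i|&\le C\mu_iR_i^{-d}R_n&&\text{if }i<n.\label{outer}
\end{align}
For \eqref{self}, integrate $C\min\{|x-y|^{1-d},\lambda_n|x-y|^{-d}\}$ against $\rho_n+\rho_{*,n}$. For \eqref{outer}, use that $\nabla W*f_i(0)=0$ by evenness. For \eqref{inner}, write
\begin{equation}\label{H}
\nabla W*f_i(x)=\sigma\int_{\Omega_i^+}H(x,y)f_i(y)\,dy,\qquad H(x,y)=\nabla\N(x-y)+\nabla\N(x+y),
\end{equation}
and note that $|D_yH|+|x||D_xD_yH|\le C|y||x|^{-d-1}$.

The \emph{signal} received by cloud $n$ is $G_n=-\nabla W*f_{n+1}$.

\begin{lemma}[signal]\label{signal}
There are $c_1,C_1>0$, independent of $\delta$ and $\gamma$, such that $|G_n|+R_n|DG_n|\le C_1F_n$ on $\Omega_n^+$. If $\gamma$ is small and all the mass in $\Omega_{n+1}^+$ lies in $\Pi_{n+1}$, then
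\[
\varsigma_nG_n\cdot e_1\ge\max\{c_1F_n,\,2|G_n'|\}\quad\text{on }\Omega_n^+ ,
\]
where $G_n'$ is the component of $G_n$ orthogonal to $e_1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{inner} and the definition of $\mu_{n+1}$. For $x\in\Omega_n^+$ and $y\in\Omega_{n+1}^+$, Taylor's formula gives
\[
D_yH=2R_{n+1}R_n^{-d-1}\big(\partial_1D^2\N(e_1)+O(b\gamma)+o(1)\big),
\]
and $\partial_1D^2\N(e_1)$ is a positive multiple of $\operatorname{diag}(d-1,-1,\dots,-1)$. Every displacement from a grain to $\Pi_{n+1}$ has the form $\varsigma_{n+1}L_{n+1}z$, with $b-1\le z_1\le b+2$ and $|z'|\le2\sqrt d$. Since $b\ge100d$ and $-\sigma\varsigma_{n+1}=\varsigma_n$, the result follows from \eqref{H}.
\end{proof}

Next, we reduce the motion of the support to that of approximate trajectories. Let $r_n=a_n\ell_n^\e$. A \emph{track} of cloud $n$ is a Lipschitz curve that starts within $3r_n$ of $\supp\rho_n(0)$ and satisfies
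\[
|\dot X-u(t,X)|\le a_n\ell_n^{3\e/4}.
\]
We follow tracks while they remain in $\Omega_n$, and we will see that they never leave it.

\begin{lemma}[tracks]\label{tracks}
Every point of $\supp\rho_n(t)$ is the position of a track at time $t$.
\end{lemma}

This is clear if $m=+\infty$. For finite $m$, it is a consequence of \eqref{eps}, and we defer the proof to the appendix.

By \eqref{pressure} and \eqref{self}--\eqref{outer}, every track of cloud $n$ satisfies, at all times,
\begin{equation}\label{crude}
|\dot X-\nabla U(X)|\le L_n/(10T).
\end{equation}
This is the error allowed in Lemma \ref{amplifier} (iii). In particular, the tracks of the clouds $n>N$ stay in $\Pi_n$.

Inside the channels we need a much better estimate, and \eqref{outer} is too crude. We use instead that the larger clouds are still at rest. For $n_0\le n\le N$, let $\tau_n$ be the first time at which a track of some cloud $j\le n$ leaves the set $Z$ in its terminal box. Put $\tau_{N+1}=0$ and $\tau_{n_0-1}=\infty$, so that $\tau_n\le\tau_{n-1}$.

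\begin{lemma}[refined force estimate]\label{refined}
Let $n\le N$, $t\le\tau_{n-1}$, and $0\le j\le J_n$. If $j\ge1$, suppose that no track of cloud $n$ has left its box of generation $j$ before time $t$. Then every track of cloud $n$ satisfies
\[
|\dot X-\nabla U(X)-G_n(t,X)|\le a_n\ell_n^{\e/2}+\ell_n^{9/10}k^{-j}L_n .
\]
If also $n<N$ and $t\le\tau_{n+1}$, then $|G_n|\le a_n\ell_n^{\e/2}$ on $\Omega_n$.
\end{lemma}

\begin{proof}
If $j\ge1$, Lemma \ref{tracks} shows that each box of generation $j$ has kept its mass. So, for every $j\ge0$, we may take $\lambda_n=Ck^{-j}L_n$ up to time $t$. Then \eqref{self} is $o(\ell_n^{9/10}k^{-j}L_n)$. By \eqref{inner}, the clouds $i\ge n+2$ contribute at most $CF_{n+1}\le a_n\ell_n^\e$. The term $\nabla P_*$ is covered by \eqref{pressure}. The last claim of the lemma follows from \eqref{inner} with $\lambda_{n+1}=Ca_{n+1}$.

It remains to estimate the field of $g=\sum_{i<n}f_i$. Write $g=\bar\rho-\bar\rho_*$, where $\bar\rho=\sum_{i<n}\rho_i$. Up to time $\tau_{n-1}$, we have $\nabla U=0$ on $\supp\bar\rho$, so
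\[
\partial_tg=\Delta(\bar\rho^{\,m}-\bar\rho_*^{\,m})-\nabla\cdot(g\nabla P_*)+\nabla\cdot\Big(\bar\rho\,\nabla W*\Big(g+\sum_{i\ge n}f_i\Big)\Big).
\]
Since $g$ has mean zero, $w=\nabla\N*g$ belongs to $L^2$. We test the equation with $-\N*g$. The diffusion contributes $-\int(\bar\rho^{\,m}-\bar\rho_*^{\,m})g\le0$. The second term contributes
\[
-\int(\nabla\cdot w)\,w\cdot\nabla P_*=\int D^2P_*:\big(w\otimes w-\tfrac12|w|^2I\big)\le C\|w\|_2^2 .
\]
For the last term, we use \eqref{inner}, $\|\rho_i\|_2^2\le2\mu_i$, and $\sum_i\sqrt{\mu_i}R_i^{-d-1}\le1$. We obtain
\[
\frac d{dt}\|w\|_2\le C\|w\|_2+C\sum_{i\ge n}\mu_iR_i\lambda_i\le C\|w\|_2+C\big(\mu_nR_n\lambda_n+F_nR_n^{d+1}\big).
\]
Initially $w=0$, and $w$ is harmonic in $B(0,3R_n)$. By Gronwall's inequality and the mean value property,
\[
|w|\le Ce^{CT}R_n^{-d/2}\big(\mu_nR_n\lambda_n+F_nR_n^{d+1}\big)=o\big(\ell_n^{9/10}\lambda_n+a_n\ell_n^{\e}\big)\quad\text{on }\Omega_n .\qedhere
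\]
\end{proof}

\subsection{Motion of the clouds}\label{motion}

\begin{proof}[Proof of Proposition \ref{chain}]
When following cloud $n$, we measure durations in units of $1/M_n$, so the whole time interval has duration at most $TJ_n^2$. Suppose Lemma \ref{refined} applies with some $j\ge J_n/5$. While a track is in the set of Lemma \ref{amplifier} (i), its local coordinate then satisfies
\begin{equation}\label{local}
\dot\xi=s_0(\xi_1)e_1+\widetilde G+O(\ell_n^{\e/2}),\qquad \widetilde G=\frac{\varsigma_nG_n}{M_na_n},\qquad |\widetilde G|\le\frac{C_1\delta}{J_n}.
\end{equation}
The error term moves $\xi$ by $o(1)$ in total. Before time $\tau_{n+1}$, the same is true of $\widetilde G$. Initially, $|\xi-\xi_*|\le\gamma+o(1)$. We fix $\delta\le1$ with $8C_1\delta\le\delta_1$ and require $8\gamma\le\delta_1$.

\emph{Step 1: no cloud starts early.} For $n_0\le n\le N$, let
\[
t_n=\tau_{n+1}+2J_n/M_n .
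\]
Up to time $\tau_n$, the tracks of the clouds $j<n$ move by $o(1)$ in their local coordinates. Thus only cloud $n$ can leave $Z$ at time $\tau_n$. By \eqref{local}, up to time $\min\{\tau_n,t_n\}$ its tracks satisfy
\begin{equation}\label{rest}
|\xi-\xi_*|\le\gamma+2C_1\delta+o(1)\le\delta_1/2 .
\end{equation}
Hence $\tau_n\ge t_n$. Since $\frac32J_n/M_n\le2J_{n-1}/M_{n-1}$, it follows that
\begin{equation}\label{room}
\tau_n+\tfrac32J_n/M_n\le t_{n-1}\le\tau_{n-1},
\end{equation}
where we set $t_{n_0-1}=\infty$.

We now prove, by downward induction on $n\le N$, that
\begin{equation}\label{claim}
\tau_n\le\tau_{n+1}+\frac{CJ_n}{\delta M_n},\qquad
\text{all tracks of cloud $n$ lie in $\Pi_n$ for }t\ge\tau_n+\frac{3J_n}{2M_n}.
\end{equation}
By the inductive hypothesis and \eqref{room}, or by \eqref{crude} if $n=N$, cloud $n+1$ lies in $\Pi_{n+1}$ from time $t_n$ on. By \eqref{room}, Lemma \ref{refined} is available for a duration $\frac32J_n$ after $\tau_n$. Let $\tau'$ be the minimum of $\tau_n+3J_n/(16M_n)$ and the first time a track of cloud $n$ leaves its box of generation $\lceil J_n/5\rceil$. Then \eqref{local} is valid until $\tau'$.

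\emph{Step 2: the grains start together.} Between $t_n$ and $\tau'$, Lemma \ref{signal} and \eqref{local} give
\begin{equation}\label{cone}
\dot\xi_1\ge s_0(\xi_1)+\max\Big\{\frac{c_1\delta}{2J_n},\,|\dot\xi'|\Big\}.
\end{equation}
With \eqref{rest}, this shows that $|\xi'-\xi_*'|\le3\delta_1$ while $\xi_1\le\frac12+2\delta_1$. Beyond that point, $\dot\xi=ke_1+o(1)$. So a track can leave $Z$ only through the face $\xi_1=\frac12+\delta_1$, and it can leave its terminal box only through the window. Inequality \eqref{cone} also gives the first part of \eqref{claim}.

By Lemma \ref{signal}, the oscillation of $\widetilde G$ over $\Omega_n^+$ is at most $C\gamma\delta/J_n$. The interval $[\tau_{n+1},\tau_n]$ has duration at most $CJ_n/\delta$. Therefore, at time $\tau_n$, the local coordinates of any two tracks differ by at most $C\gamma$, and all of them satisfy $\xi_1\ge\frac12+\delta_1-C\gamma$. As long as \eqref{cone} holds, each track reaches $\xi_1=\frac12+\delta_1+\gamma$ within a further duration $C\gamma J_n/\delta$. From there its speed is at least $s_0(\frac12+\delta_1+\gamma)>0$. The constants $C$ do not depend on $\gamma$, and we now fix $\gamma$ small. Then each track reaches its window within a duration $J_n/16$ of $\tau_n$, unless $\tau'$ comes first.

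\emph{Step 3: the cloud drains.} Until $\tau'$, Lemmas \ref{signal} and \ref{refined} give $|\dot X-\nabla U(X)|=o(M_na_n)$. Thus Lemma \ref{amplifier} (ii) applies in every generation. Each generation takes a duration at least $1/4$, so by time $\tau'$ a track has passed at most $\frac34J_n+1$ windows. It has therefore not left its box of generation $\lceil J_n/5\rceil$, and so $\tau'=\tau_n+3J_n/(16M_n)$.

Each generation also takes a duration at most $1$. By Step 2, every track has therefore passed at least $J_n/8$ windows by time $\tau'$. In the remaining generations, Lemma \ref{amplifier} (ii) allows an error of at least $\delta_0\ell_n^{7/8}L_n$. Lemmas \ref{signal} and \ref{refined}, now with $j=0$, bound the actual error by $2\ell_n^{9/10}L_n$, which is smaller. Hence every track reaches $\iota_n(\Gamma)$ within a duration $\frac{17}{16}J_n$ of $\tau_n$. By \eqref{crude} and Lemma \ref{amplifier} (iii), it enters $\Pi_n$ after a further duration $C\log(2TM_n)=o(J_n)$ and stays there. This proves \eqref{claim}.

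\emph{Step 4: conclusion of the continuity argument.} All tracks stay in $\pm\iota_n(B(0,3b/2))$, and by Lemma \ref{tracks} so does the support. On $\supp\rho_n$ we have $\Delta U=0$, except during a time interval of length $\frac32J_n/M_n$, when $\Delta U\ge-\e M_n$. Moreover, $\nabla\cdot u\ge\Delta U-C$, and for $q\ge2$,
\[
\frac d{dt}\int\rho_n^q\le-(q-1)\int\rho_n^q\,\nabla\cdot u .
\]
Letting $q\to\infty$ and using \eqref{height}, we find
\[
\rho_n\le e^{CT+2\e J_n}\ell_n^{1-3\e}\le\ell_n^{1-5\e}.
\]
Both conditions in \eqref{boot} are strictly improved, so $\bar t=T$. Summing \eqref{claim} gives the conclusion of the proposition for the regularized problem.

\emph{Step 5: removal of the regularization.} Let $N'\to\infty$. To obtain the case $N=\infty$, take $N=N'-1$. The densities, their supports, and the drifts $u$ are uniformly bounded. Testing with $\rho^m$ bounds $\nabla\rho^m$ in $L^2$ when $m<\infty$, so $\partial_t\rho$ is bounded in $L^2(0,T;H^{-1})$ in all cases. Along a subsequence, $\rho(t)$ therefore converges narrowly, uniformly in $t$, and $u$ converges uniformly. If $m<\infty$, the nonlinear Aubin--Lions lemma also gives convergence in $L^1((0,T)\times\Rd)$. The limit is a bounded solution of \eqref{pde2}, and the mass in each $\Pi_n$ passes to the limit.
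\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunique}]
Take $T=1$. By Lemma \ref{potential}, only (iii) remains. Since $\log(R_{n-1}/R_n)\ge cJ_n$ and $r/\theta(r)$ is nondecreasing,
\[
\frac{J_n}{M_n}\le\frac1{J_n}+\frac{J_nR_n}{\theta(R_n)}\le\frac1{J_n}+C\int_{R_n}^{R_{n-1}}\frac{dr}{\theta(r)} .
\]
Thus $\sum J_n/M_n<\infty$. The solution $\rho^\infty$ starts from $\rho_*$. For each $t>0$, it gives positive mass to $\Pi_n$ for all large $n$, whereas $\rho_*$ vanishes on $\Pi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Take $\theta=\theta_0$, so that $J_n/M_n\le C$. For large $N$,
\[
0<W_2(\rho_0^N,\rho_*)\le R_N=\ell_N^\e .
\]
By Proposition \ref{chain}, there is $c>0$, independent of $T$, such that $\rho^N(T)$ has mass $\mu_n$ in $\Pi_n$ for $n=N+1-\lfloor cT\rfloor$. (If $n=N+1$, this follows from \eqref{crude}.) Since $\Pi_n$ is at distance at least $L_n$ from $\supp\rho_*$, equation \eqref{mass} gives
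\[
W_2(\rho^N(T),\rho_*)\ge L_n\sqrt{\mu_n}\ge\ell_n=\ell_N^{J_n/J_N}.
\]
The result follows from $J_n/J_N\le C(1+\e)^{-cT}$.
\end{proof}

\section{Uniqueness for $m<3$}\label{sec5}

The amplifier depends on the density having a large gradient. When $m<3$, diffusion prevents this. In this section, we assume the hypotheses of Theorem \ref{unique}, and constants may depend on $T$, $V$, and the solutions. Given a solution $\rho$, write $\mathbf b=\nabla V+\nabla W*\rho$, so that $\mathbf b$ is bounded and $\nabla\cdot\mathbf b\le\Theta+C$.

\subsection{A gradient estimate}
Let $q=\max\{1,m-1\}$, so that $1\le q<2$. Define $\mathcal I=\rho^{m-1-q}|\nabla\rho|^21_{\{\rho>0\}}$, and note that $|\nabla\rho|^2\le C\mathcal I$.

\begin{lemma}\label{gradient}
We have $\int_0^T\!\int\langle x\rangle^{2d}\mathcal I<\infty$. In particular, $\nabla\rho\in L^2(0,T;L^1\cap L^2)$. Furthermore, for every cube $K$ of side $r\le1$ and every time interval $I$ with $|I|\le r^2$,
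\begin{equation}\label{cacc}
\int_I\int_K|\nabla\rho|\le Cr^{d+1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\mathbf b$ and $\rho^{m-1}$ are bounded, all moments of $\rho$ stay bounded on $[0,T]$. Let $A\ge\|\rho\|_\infty$. For $0<\eta<A$ and $0\le s\le A$, define $g(s)=-\int_{\max\{s,\eta\}}^Az^{-q}\,dz$ and
\[
g_0(s)=\int_0^sg,\qquad g_1(s)=\int_0^smz^{m-1}g(z)\,dz,\qquad g_2(s)=\int_0^szg'(z)\,dz\ge0 .
\]
Since $q<2$, each $|g_i|$ is at most $Cs^\alpha$ with $\alpha=1-q/2$, uniformly in $\eta$.

Let $0\le\zeta\in C_c^\infty$. As $g(\rho)$ is a Lipschitz function of $\rho^m$, we may test \eqref{pde} with $g(\rho)\zeta$, using the chain rule of \cite[Lemma 1.5]{AL}. Since $\rho\nabla(g(\rho)\zeta)=\nabla(g_2(\rho)\zeta)+g_0(\rho)\nabla\zeta$,
\begin{align*}
\frac d{dt}\int g_0(\rho)\zeta+m\int_{\{\rho>\eta\}}\mathcal I\zeta
&=\int g_1(\rho)\Delta\zeta-g_0(\rho)\,\mathbf b\cdot\nabla\zeta-\mathbf b\cdot\nabla(g_2(\rho)\zeta)\\
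&\le C\int\rho^\alpha\big(|\Delta\zeta|+|\nabla\zeta|+(1+\Theta)\zeta\big).
\end{align*}
Integrate in time and let $\eta\to0$. Letting $\zeta$ approximate $\langle x\rangle^{2d}$ gives the first claim, by H\"older's inequality and the moment bounds. Next, let $\zeta$ be a cutoff for $K$. Since $\int_{2K}\Theta\le Cr^{d-2}$, we obtain $\int_I\int_K\mathcal I\le Cr^d$, and \eqref{cacc} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{An Osgood inequality in $L^1$}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $\rho_1,\rho_2$ be bounded solutions with the same data. Set
\[
f=\rho_1-\rho_2,\qquad w=\nabla W*f,\qquad S=|\nabla\rho_2||w|,
\]
so that
\[
\partial_tf=\Delta(\rho_1^m-\rho_2^m)+\nabla\cdot(f\mathbf b_1)+\nabla\rho_2\cdot w+\sigma\rho_2f .
\]
We first prove the Kato inequality
\begin{equation}\label{kato}
\partial_t|f|\le\Delta|\rho_1^m-\rho_2^m|+\nabla\cdot(|f|\mathbf b_1)+C|f|+S .
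\end{equation}
By Lemma \ref{gradient}, $f\in L^2(0,T;H^1)$, and by the equation, $\partial_tf\in L^2(0,T;H^{-1})$. So we may test with $\zeta\max\{-1,\min\{1,f/\eta\}\}$, where $0\le\zeta\in C_c^\infty$. On $\{f>0\}$, we have $\rho_1^{m-1}-\rho_2^{m-1}\le Cf\rho_1^{m-2}$ and $f\le\rho_1$. By Young's inequality,
\begin{align*}
\nabla(\rho_1^m-\rho_2^m)\cdot\nabla f
&=m\rho_1^{m-1}|\nabla f|^2+m(\rho_1^{m-1}-\rho_2^{m-1})\nabla\rho_2\cdot\nabla f\\
&\ge-Cf^2\rho_1^{m-3}|\nabla\rho_2|^2\ge-Cf\,\mathcal I_2 ,
\end{align*}
and symmetrically on $\{f<0\}$. Hence the terms in which the derivative falls on the truncation are bounded above by
\[
C\iint_{\{0<|f|<\eta\}}(\mathcal I_1+\mathcal I_2+|\nabla f|)\,\zeta .
\]
This tends to zero with $\eta$, which proves \eqref{kato}.

Define $Y(t)=\int_0^t\int S$, which is finite by Lemma \ref{gradient}. By \eqref{kato}, $\|f(t)\|_1\le CY(t)$, so it suffices to show that $Y=0$. We claim that, for each $r\le1$,
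\begin{equation}\label{scale}
\int_0^t\!\int|\nabla\rho_2(s,x)|\,r^{1-d}\int_{B(x,r)}|f(s,y)|\,dy\,dx\,ds\le C\int_0^tY+Cr^2Y(t).
\end{equation}
Tile $\Rd$ by cubes $K$ of side $r$ and centers $x_K$, and let $\zeta_K=\langle(x-x_K)/r\rangle^{-d-1}$. Then $|\Delta\zeta_K|+|\nabla\zeta_K|\le Cr^{-2}\zeta_K$ and $\sum_K\zeta_K\le C$. Also, $|\rho_1^m-\rho_2^m|\le C|f|$. On an interval $I=[s_1,s_2]$ of length at most $r^2$, we test \eqref{kato} with $\zeta_K$, apply Gronwall's inequality, and sum over $K$ to obtain
\[
\sum_K\sup_{s\in I}\int_{3K}|f(s)|\le C\Big(\|f(s_1)\|_1+\int_I\!\int S\Big)\le CY(s_2).
\]
By \eqref{cacc}, the interval $I$ therefore contributes at most $Cr^2Y(s_2)$ to the left side of \eqref{scale}. Divide $[0,t]$ into intervals of length $r^2$ and one shorter interval. Since $Y$ is nondecreasing, summing gives \eqref{scale}.

Now let $r_i=2^{-i}r_0$, where $r_0\le1$. For every $N\ge1$, the bound $|\nabla W|\le C|x|^{1-d}$ gives
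\[
|w(x)|\le Cr_0^{1-d}\|f\|_1+C\sum_{i=0}^{N-1}r_i^{1-d}\int_{B(x,r_i)}|f|+C2^{-N}\|f\|_\infty .
\]
Multiplying by $|\nabla\rho_2|$, integrating, and using \eqref{scale},
\[
Y(t)\le C2^{-N}+C\int_0^t\big(N+r_0^{1-d}\|\nabla\rho_2(s)\|_1\big)Y(s)\,ds+Cr_0^2Y(t).
\]
Fix $r_0$ so small that the last term can be absorbed. By Gronwall's inequality, $Y(t)\le C2^{-N}e^{CNt}$, with $C$ independent of $N$. Letting $N\to\infty$ shows that $Y(t)=0$ for $t<(\log2)/C$. The constants are uniform on $[0,T]$, so finitely many repetitions give $\rho_1=\rho_2$.
\end{proof}

\begin{remark}
The proof does not use that the drift is a gradient or independent of time. We may replace $\nabla V$ by any bounded field with divergence at most $\Theta$, for example by a bounded, measurable, incompressible flow.
\end{remark}

\appendix
\section{Finite propagation}

\begin{proof}[Proof of Lemma \ref{tracks}]
Let $m<\infty$, $r=r_n$, and $\Lambda=CM_n$, with $C$ large. On $\Omega_n$, we have
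\[
|u|\le\Lambda L_n,\qquad |\nabla\cdot u|\le\Lambda,\qquad |u(t,x)-u(t,y)|\le4\Lambda r\ \text{ if }|x-y|\le3r .
\]
This follows from \eqref{pressure}, \eqref{self}--\eqref{outer}, and the log-Lipschitz estimate for $\nabla W*f_n$, since $\|f_n\|_\infty\log(1/r)\le1$. By \eqref{eps} and \eqref{boot}, the pressure $P=\frac m{m-1}\rho^{m-1}$ satisfies $P\le p_0:=e^{-md}\Lambda r^2$ on $\Omega_n$. In terms of $P$, equation \eqref{pde2} reads
\[
\partial_tP+u\cdot\nabla P=(m-1)P(\Delta P-\nabla\cdot u)+|\nabla P|^2 .
\]

Let $X$ be an exact trajectory of $u$ on $[s_1,s_2]$, with $s_2-s_1\le1/(5\Lambda)$ and $X(s_2)\in\supp\rho_n(s_2)$. By \eqref{boot}, the tube $|x-X(s)|\le3r$ lies in $\Omega_n$. We claim that $\supp\rho_n(s_1)$ meets $\overline{B(X(s_1),3r)}$. Suppose not, and define
\begin{gather*}
\bar P=\alpha(s)\big(|x-X(s)|-\beta(s)\big)_+,\\
\alpha(s)=\frac{p_0}re^{md\Lambda(s-s_1)}\le\Lambda r,\qquad \beta(s)=2r-5\Lambda r(s-s_1)\ge r .
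\end{gather*}
Where $\bar P>0$ in the tube,
\[
\partial_s\bar P+u\cdot\nabla\bar P\ge md\Lambda\bar P+\alpha\Lambda r\ge(m-1)\bar P(\Delta\bar P-\nabla\cdot u)+|\nabla\bar P|^2 .
\]
Since $\bar P^{m/(m-1)}$ is $C^1$, the corresponding density is a weak supersolution. It dominates $\rho$ at time $s_1$, and also on the lateral boundary, where $\bar P\ge p_0$. In the coordinates $x-X(s)$, the tube is a cylinder. The comparison principle for the porous medium equation with smooth drift (see \cite[Section 2]{KZ}) gives $P\le\bar P$. Thus $\rho(s_2)$ vanishes on $B(X(s_2),r)$, a contradiction.

Starting from a point of $\supp\rho_n(t)$, apply the claim backward in time on intervals of length $1/(5\Lambda)$. On each, add to the trajectory an affine correction of size at most $3r$, so that it joins points of the support. On the remaining shorter interval, which begins at time zero, use the trajectory itself. The resulting curve starts within $3r$ of $\supp\rho_n(0)$ and satisfies $|\dot X-u(t,X)|\le19\Lambda r\le a_n\ell_n^{3\e/4}$.
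\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983).

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AS} L. Ambrosio and S. Serfaty, A gradient flow approach to an evolution problem arising in superconductivity, \emph{Comm. Pure Appl. Math.} 61 (2008).

\bibitem{BKK} H. Bae, K. Kang, and S. Kim, Uniqueness of solutions for Keller--Segel system of porous medium type coupled to fluid equations, arXiv:1801.00556.

\bibitem{CLM} J. A. Carrillo, S. Lisini, and E. Mainini, Uniqueness for Keller--Segel-type chemotaxis models, \emph{Discrete Contin. Dyn. Syst.} 34 (2014).

\bibitem{Co} M. P. Coiculescu, Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$, Parts I and II, arXiv:2610.30655 and arXiv:2611.10211.

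\bibitem{CK} R. Colombo and A. Kumar, Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields, arXiv:2601.12096.

\bibitem{Cr} K. Craig, Nonconvex gradient flow in the Wasserstein metric and applications to constrained nonlocal interactions, \emph{Proc. Lond. Math. Soc.} 114 (2017). Numbering refers to the arXiv version of December 2015.

\bibitem{CKY} K. Craig, I. Kim, and Y. Yao, Congested aggregation via Newtonian interaction, \emph{Arch. Ration. Mech. Anal.} 227 (2018).

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).

\bibitem{Ha} Z. Hassan, Global existence of weak solutions to chemotaxis models with porous medium diffusion, linear production, and logistic source on $\mathbb R^N$, arXiv:2608.18416.

\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song, and W. Zhang, A sharp uniqueness-nonuniqueness dichotomy for neutral vortex arrays in 2D Euler equations, arXiv:2610.40552.

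\bibitem{Ig} N. Igbida, $L^1$-theory for incompressible limit of reaction-diffusion porous medium flow with linear drift, arXiv:2112.10411.

\bibitem{KZ} I. Kim and Y. P. Zhang, Porous medium equation with a drift: free boundary regularity, arXiv:1812.08770.

\bibitem{KL} S. Kim and K.-A. Lee, H\"older regularity and uniqueness theorem on weak solutions to the degenerate Keller--Segel system, arXiv:1503.07268.

\bibitem{Ku} A. Kumar, Nonuniqueness of trajectories on a set of full measure for Sobolev vector fields, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem{LM} S. Lisini and E. Mainini, Smoothing effect and uniqueness for aggregation diffusion models, arXiv:2608.23734.

\bibitem{Lo} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006).

\bibitem{MRS} B. Maury, A. Roudneff-Chupin, and F. Santambrogio, A macroscopic crowd motion model of gradient flow type, \emph{Math. Models Methods Appl. Sci.} 20 (2010).

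\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).

\end{thebibliography}
\end{document}
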